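\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Np}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Resonant Liouville equations]{A priori bounds and a degree formula for resonant Liouville equations with quantized singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean field equation with finitely many singular sources of arbitrary orders $\al_p>-1$, on a closed surface or on a planar domain with Dirichlet condition. Its Leray--Schauder degree is known when the parameter avoids a discrete set of resonant values. Here we treat the resonant values.

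Under explicit conditions, satisfied by a generic potential, we prove a priori bounds and compute the degree as a signed count of blow-up configurations. Quantized sources, at which non-simple blow-up may occur, are allowed. In particular, we obtain an existence criterion of Chang--Yang type for the prescribed curvature problem on closed surfaces with arbitrary conical singularities.
\end{abstract}

\maketitle

\section{Introduction}

Liouville equations with singular sources govern conformal metrics with conical points and self-dual vortices in gauge theories; see \cite{Tro,BT1,CL4}. The first question in these settings is whether a solution exists. Much of the blow-up analysis of such equations was developed to answer it through degree theory.

Let $M$ be either a closed Riemann surface with a conformal metric of area one, or a smooth bounded planar domain. Let $G$ be the Green function of $-\Delta$, with zero mean or zero boundary values respectively, and write $G\mu=\int G(\cdot,y)\,d\mu(y)$. We fix a finite set $S\subset M$ of sources with nonzero orders $\al_p>-1$, and put $\al_q=0$ for $q\notin S$. Given a positive potential $h\in C^\infty(\overline M)$ and $\rho>0$, we consider
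\begin{equation}\label{mf}
u=G\mu,\qquad \mu=\rho\,\frac{He^u}{\int_MHe^u},\qquad H:=h\exp\Big(-4\pi\sum_{p\in S}\al_pG(\cdot,p)\Big).
\end{equation}
Thus $-\Delta u=\mu-\rho$ on a closed surface, and $-\Delta u=\mu$, $u|_{\partial M}=0$ on a domain. With $\la=\rho/\int He^u$, the problem becomes
\begin{equation}\label{gel}
\mu=\la He^{G\mu}.
\end{equation}
On the unit disc with one source of order $N$ at the origin and $h=V$, this is the Dirichlet problem for $-\Delta u=\la V|x|^{2N}e^u$.

A \emph{configuration} is a nonempty finite set $\sigma\subset M$. We attach to it a measure and a \emph{level},
$$\mu_\sigma=8\pi\sum_{q\in\sigma}(1+\al_q)\de_q,\qquad \rho(\sigma)=\mu_\sigma(M).$$
The levels form the discrete set $\Lambda$ of \emph{resonant} values. Every unbounded sequence of solutions with bounded $\rho$ concentrates, along a subsequence, to some $\mu_\sigma$ \cite{BM,Li,BT1,BMo}. Hence the Leray--Schauder degree $d(\rho)$ of \eqref{mf} is defined and locally constant outside $\Lambda$. Chen and Lin \cite{CL2,CL4} computed it: on a closed surface, it is the sum of the coefficients of the powers $t^j$ with $8\pi j<\rho$ in
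\begin{equation}\label{CL}
(1-t)^{\chi(M)-|S|}\prod_{p\in S}(1-t^{1+\al_p}).
\end{equation}

For $\rho\in\Lambda$ the solutions may be unbounded, and the degree, when it exists, depends on $h$. This case cannot be avoided in geometry. Prescribing a curvature $K>0$ with cone angles $2\pi(1+\al_p)$ on a closed surface amounts to \eqref{mf}, for a background metric of constant curvature, with
\begin{equation}\label{geo}
h=K,\qquad \rho=4\pi\Big(\chi(M)+\sum_{p\in S}\al_p\Big)>0.
\end{equation}
This value is resonant in Nirenberg's problem, and more generally whenever the $\al_p$ are integers with even sum.

Without sources, the resonant case is well understood. We refer to Chang--Yang \cite{CY} and Chang--Gursky--Yang \cite{CGY} for Nirenberg's problem, and to Chen--Lin \cite{CL1,CL2}, Ahmedou--Ben Ayed--Lucia \cite{ABL} and Ahmedou--Ben Ayed \cite{AB} for the levels $8\pi m$. For non-integer sources, sharp expansions and uniqueness of bubbling solutions were obtained in \cite{Zh,CL3,BYZ}.

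The main obstacle comes from the \emph{quantized} sources, those with $\al_p=N\in\N$. There the blow-up can be \emph{non-simple}: $|x-p|^2\mu_k$ is unbounded near $p$, and the mass splits into $N+1$ bubbles at the vertices of a shrinking polygon \cite{KL,BT2}. Kuo and Lin \cite{KL} nevertheless obtained existence at resonance when $\chi(M)\le0$ and the function $L$ in \eqref{L} below is everywhere positive. This never happens in the geometric case, where $L=\Delta\log K$. Wei and Zhang \cite{WZ1,WZ2} studied the constraints that non-simple blow-up imposes on the potential, with degree counting as a stated motivation. Recently D'Aprile, Wei and Zhang \cite{DWZ1,DWZ2} gave second and higher order criteria for blow-up at a quantized source in the disc. To our knowledge, no general formula for the degree was available at resonant levels that involve a source.

The aim of this paper is to give such a formula at every level and for arbitrary sources. We first introduce the quantities that enter it. In a conformal coordinate $z=x+{\rm i}y$ centered at $q\in\sigma$ we have
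$$\omega_\sigma:=He^{G\mu_\sigma}\,dA=|z|^{-4-2\al_q}e^{\Phi_q(z)}\,dx\,dy$$
with $\Phi_q$ smooth. We set
$$a_q=e^{\frac{\Phi_q(0)}{1+\al_q}}\,\partial\bar\partial\Phi_q(0),\qquad\text{and, if }\al_q=1,\quad b_q=e^{\frac{\Phi_q(0)}2}\big(\partial^2\Phi_q+(\partial\Phi_q)^2\big)(0).$$
The numbers $a_q$ and $|b_q|$ do not depend on the coordinate. Indeed $b_q$ is a normalized residue of $z^{-3}P(z)\,dz$, where $P$ is the holomorphic part of the Taylor series of $e^{\Phi_q}$. Moreover $a_q=\frac14\gamma_q^{1/(1+\al_q)}L(q)$, where $\gamma_q=\lim_{x\to q}{\rm dist}(x,q)^{4+2\al_q}He^{G\mu_\sigma}$ and
\begin{equation}\label{L}
L=\Delta\log h+\rho(\sigma)-4\pi\sum_{p\in S}\al_p-2K_M.
\end{equation}
Here $K_M$ is the background curvature. On a domain, $L=\Delta\log h$.

We call $\sigma$ \emph{admissible} if
\begin{itemize}
\item $\nabla\Phi_q(0)=0$ at every $q\in\sigma\setminus S$;
\item $|b_q|\le|a_q|$ at every $q\in\sigma$ with $\al_q=1$.
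\end{itemize}
Write $J=\sigma\cap S$ and $\sigma\setminus S=\{x_1,\dots,x_n\}$, and let $\mathcal R$ be the Robin function. Then $\nabla\Phi_{x_i}(0)=\nabla_{x_i}f_J$, where
$$f_J(x)=\sum_i\Big(\log H(x_i)+4\pi \mathcal R(x_i)+8\pi\sum_{p\in J}(1+\al_p)G(x_i,p)\Big)+8\pi\sum_{i<j}G(x_i,x_j).$$
So the first condition says that $(x_1,\dots,x_n)$ is a critical point of $f_J$. We denote its Morse index by $\ind\sigma$, with $\ind\sigma=0$ if $n=0$, and we put
$$\iota(\sigma)=(-1)^{|\sigma|+\ind\sigma}.$$
Finally, let $\bar\al=\max_{q\in\sigma}\al_q$ and define
$$\ell(\sigma)=\begin{cases}
\displaystyle\sum_{\al_q=\bar\al}a_q&\text{if }\bar\al\ge0,\ \bar\al\ne1,\\[3mm]
\displaystyle\sum_{\al_q=1}a_q\,\Theta(|b_q/a_q|)&\text{if }\bar\al=1,\\[3mm]
\displaystyle\lim_{r\to0}\Big(\int_{M\setminus\bigcup_q\{|z|<r\}}\omega_\sigma-\sum_{q}\frac{\pi e^{\Phi_q(0)}}{1+\al_q}\,r^{-2-2\al_q}\Big)&\text{if }\bar\al<0.
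\end{cases}$$
All sums run over points of $\sigma$. The function $\Theta:[0,1)\to(0,\infty)$ is given by
\begin{equation}\label{F}
\Theta(\tau)=\min_{\xi\in\C}\big(F(\xi)-\tau|\xi|\big),\qquad F(\xi)=\frac1\pi\int_\C\frac{|\zeta|\,d\zeta}{(1+|\zeta-\xi|^2)^2}.
\end{equation}
Our nondegeneracy conditions on an admissible configuration are:
\begin{itemize}
\item[(N1)] $|b_q|<|a_q|$ if $\al_q=1$, and $a_q\ne0$ if $\al_q\in\{2,3,\dots\}$;
\item[(N2)] $\ell(\sigma)\neq0$;
\item[(N3)] the critical point of $f_J$ is nondegenerate (no condition if $n=0$).
\end{itemize}

\begin{thm}\label{main}
Let $\rho\in\Lambda$, and let $d^-$ and $d^+$ be the values of the degree just below and just above $\rho$. Assume that every admissible configuration of level $\rho$ satisfies {\rm(N1)} and {\rm(N2)}. Then the solutions $u$ of \eqref{mf} are bounded in $L^\infty(M)$.

If these configurations also satisfy {\rm(N3)}, then they are finite in number, and
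\begin{equation}\label{formula}
d(\rho)=d^-+\sum_{\ell(\sigma)<0}\iota(\sigma)=d^+-\sum_{\ell(\sigma)>0}\iota(\sigma),
\end{equation}
where $\sigma$ runs over the admissible configurations of level $\rho$.

The assumptions hold at all levels for $\log h$ in a residual subset of $C^\infty(\overline M)$.
\end{thm}

\begin{cor}\label{curv}
Let $M$ be closed, let $K>0$ be smooth, and let $h,\rho$ be as in \eqref{geo}. Assume that every admissible configuration of level $\rho$ satisfies {\rm(N1)--(N3)}. Let $d^-$ be the integer given by \eqref{CL}. If
$$\sum_{\ell(\sigma)<0}\iota(\sigma)\ne-d^-,$$
then $K$ is the curvature of a conformal metric with cone angles $2\pi(1+\al_p)$ at the points $p\in S$.
\end{cor}

\begin{rmk}
On $\mathbb S^2$ without sources, \eqref{formula} reads $d=1-\sum(-1)^{\ind(x)}$, summed over the critical points of $K$ with $\Delta K<0$. This is the Chang--Yang criterion. With two sources of the same integer order $N\ge2$ it reads
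$$d=1-\#\{p\in S:\Delta\log K(p)<0\}-(-1)^N\sum(-1)^{\ind\sigma},$$
where the sum runs over the critical configurations of $N+1$ regular points with $\ell(\sigma)<0$.
\end{rmk}

Theorem \ref{main} rests on the following description of the blow-up sequences.

\begin{thm}\label{blow}
{\rm(i)} Let $\mu_k$ solve \eqref{gel} with $\la=\la_k\to0$, and let $\mu_k\wto\mu_\sigma$. Then $\sigma$ is admissible. If {\rm(N1)} holds, the blow-up is simple at every source, and
\begin{equation}\label{rate}
\int_M\mu_k-\rho(\sigma)=\big(\kappa\,\ell(\sigma)+o(1)\big)\cdot\begin{cases}\la_k^{1/(1+\bar\al)}&\text{if }\bar\al>0,\\ \la_k|\log\la_k|&\text{if }\bar\al=0,\\ \la_k&\text{if }\bar\al<0,\end{cases}
\end{equation}
where $\kappa>0$ depends only on $\bar\al$.

{\rm(ii)} If $\sigma$ is admissible and satisfies {\rm(N1)} and {\rm(N3)}, then \eqref{gel} has, for every small $\la$, a solution $\mu_\la$ such that $\mu_\la\wto\mu_\sigma$ as $\la\to0$.
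\end{thm}

\begin{rmk}
In the unit disc with $\sigma=S=\{0\}$ we have $\Phi_0=\log V$. If $N=1$ and $\nabla V(0)=0$, the inequality $|b_0|<|a_0|$ is the condition $\det D^2V(0)>0$ of \cite{DWZ1}. Part (ii) shows that $\nabla V(0)=0$, which is described as necessary in \cite{DWZ2}, is not needed for simple blow-up.

Several cases of (i) are known. Expansions like \eqref{rate} are in \cite{CL1,CL3,KL}, and the exclusion of non-simple blow-up for $N\ge2$ is the Laplacian vanishing theorem of \cite{WZ2}. We give independent proofs.
\end{rmk}

Condition (N2) is the exact threshold for an estimate that is stable under perturbation of the potential.

\begin{thm}\label{sharp}
Let $\sigma$ be admissible, satisfy {\rm(N1)} and {\rm(N3)}, and have $\ell(\sigma)=0$. Then there are potentials $h_k\to h$ in $C^\infty$ and corresponding solutions of \eqref{mf}, all with $\rho=\rho(\sigma)$, such that $\mu_k\wto\mu_\sigma$.
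\end{thm}

We do not compute the degree for degenerate potentials, such as a constant curvature $K$ at levels that involve a quantized source.

The proofs use no Lyapunov--Schmidt reduction and no linearized operator. We test the equation against the vector fields $z^j\partial_z$. The resulting Pohozaev identities, known as loop equations in the theory of Coulomb gases, form a recursion for the moments of $\mu$. At a quantized source the \emph{negative} moments are finite up to the order at which the recursion degenerates. The degenerate equation yields the balance condition, for simple and non-simple blow-up at once. These estimates are stable enough to deform the problem near each $\mu_\sigma$ into a rotation invariant one, whose degree is determined by its radial solutions.

The paper is organized as follows. Section 2 describes the limiting profiles of the local problem, and Section 3 derives the balance condition and the mass expansion. Section 4 passes to $M$. In Section 5 we compute the local degree, and in Section 6 we prove the theorems. Appendix A contains two auxiliary lemmas.

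\medskip
\noindent{\bf NOTATION}: $B_r$ is the disc of radius $r$ centered at $0$, $B=B_1$, and $\partial=\partial_z$. The letter $C$ denotes constants independent of $k$. We pass to subsequences without relabeling. We identify $\mu$ with the measure $\mu\,dA$, and $\wto$ is weak convergence of measures.

\section{The local problem and its limiting profiles}

For a density $\mu$ on a disc, extended by zero, let $\Np\mu(z)=-\frac1{2\pi}\int\log|z-y|\,\mu(y)\,dy$. Fix $\al>-1$. The local form of \eqref{gel} is
\begin{equation}\label{loc}
\mu=\la|z|^{2\al}e^{\Phi+\Np\mu},\qquad \nu:=\frac{\mu}{8\pi}.
\end{equation}
Restricting to a smaller disc preserves this form: the potential of the discarded mass is added to $\Phi$.

We use the following known result.

\begin{prop}[\cite{BM,Li,BT1,BMo}]\label{cc}
Let $-\Delta v_k=\mu_k:=|y|^{2\al}V_ke^{v_k}$ in a planar domain. Assume that $\log V_k$ is bounded in $C^1_{loc}$, $\mu_k$ in $L^1$, and $\nabla v_k$ in $L^1_{loc}$. Then, along a subsequence, one of the following holds:
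\begin{itemize}
\item $v_k$ converges locally uniformly;
\item $v_k\to-\infty$ locally uniformly outside a finite, possibly empty, set $\Sigma$, and $\mu_k$ converges locally to a measure supported on $\Sigma$, with mass $8\pi(1+\al)$ at $0$ if $0\in\Sigma$ and mass $8\pi$ at each other point of $\Sigma$.
\end{itemize}
\end{prop}

The gradient bound provides the bounded oscillation on small circles that is assumed in those papers. It holds for $\log\la+\Np\mu$ and all its rescalings, as soon as the mass is bounded.

\begin{lemma}\label{loop}
Let $\mu$ solve \eqref{loc} in $B_r$, with $\Phi\in C^1(\overline B_r)$ and $\Np\mu$ bounded. Then
\begin{equation}\label{id}
\int_{B_r}\Big(X'+\frac{\al X}z+X\partial\Phi\Big)\nu-\iint_{B_r\times B_r}\frac{X(z)-X(y)}{z-y}\,\nu(z)\nu(y)=\frac1{2r}\int_{\partial B_r}X\bar z\,\nu\,ds
\end{equation}
in each of the following cases:
\begin{itemize}
\item $X$ is a polynomial in $z$, with $X(0)=0$ if $\al\ne0$;
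\item $\al=N\in\N$ and $X=z^{-j}$ with $0\le j\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{loc},
$$\partial(X\nu)=\Big(X'+\frac{\al X}{z}+X\partial\Phi-2X\int\frac{\nu(y)}{z-y}\,dy\Big)\nu.$$
Integrate over $B_r\setminus B_\e$, let $\e\to0$, and symmetrize the double integral. Since $\nu=O(|z|^{2\al})$, all integrals converge absolutely and the term on $\partial B_\e$ tends to zero.
\end{proof}

In the rest of this section and in the next one, $\mu_k$ solves \eqref{loc} in $B$ with data $\la_k\to0$ and $\Phi_k$, and we assume:
\begin{itemize}
\item[(H1)] $\mu_k\wto8\pi(1+\al)\de_0$, and $\mu_k\le C_r\la_k$ in $B\setminus B_r$ for each $r>0$;
\item[(H2)] $\Phi_k$ is bounded in $C^1(\overline B)\cap C^3(\overline B_{1/2})$ and tends to $\Phi$ in $C(\overline B)\cap C^2(\overline B_{1/2})$.
\end{itemize}
Let $z_k=0$ if $\al\neq0$, and let $z_k\to0$ be a maximum point of $\mu_k$ if $\al=0$. The next alternative is known \cite{KL,BT2}; we include a short proof.

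\begin{lemma}\label{profile}
Along a subsequence there are $\de_k\to0$ such that $\tilde\nu_k(y):=\de_k^2\nu_k(z_k+\de_ky)$ converges to a measure $\tilde\nu$ of mass $1+\al$, in one of two ways.
\begin{itemize}
\item[(S)] $|y|^{-2\al}\tilde\nu_k\to\frac{(1+\al)^2}{\pi}\big(1+|y^{1+\al}-\xi|^2\big)^{-2}$ locally uniformly, with $\xi=0$ unless $\al\in\N$.
\item[(NS)] $\al=N\in\N$, and $\tilde\nu$ has unit masses at the roots of $y^{N+1}=\xi$, where $|\xi|=1$. Away from these roots, $|y|^{-2N}\tilde\nu_k\to0$ locally uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\e_0>0$ so that $[1+\al-\e_0,1+\al)$ contains no integer, and define $\de_k$ by $\int_{|z-z_k|>\de_k}\nu_k=\e_0$. Apply Proposition \ref{cc} after rescaling. In the first alternative, the classification of entire solutions \cite{ChLi,PT} gives (S), after multiplying $\de_k$ by a constant.

In the second alternative, $\tilde\nu$ has total mass in $[1+\al-\e_0,1+\al]$. The origin is not an atom, since it would carry all the mass, contrary to the choice of $\de_k$. This excludes $\al=0$, where the origin is a maximum point. So the atoms have unit mass, and the choice of $\e_0$ forces $\al=N\in\N$, with atoms $e_0,\dots,e_N$.

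Apply Lemma \ref{loop}, with exponent $0$ and $X=1$, to $\tilde\nu_k$ on a small disc around $e_l$. In the limit we get $N/e_l=2\sum_{j\ne l}(e_l-e_j)^{-1}$. For $Q=\prod(y-e_l)$, this says that $yQ''-NQ'$ vanishes at $N+1$ points. Its degree is at most $N$, so it is zero and $Q=y^{N+1}-\xi$ with $\xi\neq0$. A constant rescaling gives $|\xi|=1$.
\end{proof}

From now on we often drop the index $k$, and we write
$$w=z-z_k,\qquad m_j=\int_Bw^j\nu,\qquad \theta=\min\{1,1+\al\}.$$
By (H1), the right hand side of \eqref{id} on $\partial B$ is $O(\la)$. The choice $X=w$ therefore gives
\begin{equation}\label{m0}
m_0(m_0-1-\al)=\int_Bw\,\partial\Phi_k\,\nu+O(\la).
\end{equation}

\begin{lemma}\label{tail}
The following estimates hold.
\begin{itemize}
\item[(a)] $\int|y|^\gamma\tilde\nu_k\le C$ and $\la=O(\de^\gamma)$ for $0\le\gamma<2+2\al$.
\item[(b)] $|m_0-1-\al|+\int|w|\nu=O(\de^\theta)$.
\item[(c)] For some $R$, uniformly in $B\cap\{|w|\ge R\de\}$,
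$$\mu_k=\la e^{\Phi_k}|w|^{-4-2\al}\exp\big(O((\de/|w|)^\theta)+o(1)\big).$$
\item[(d)] In case {\rm(S)}, $|w|^2\mu_k$ is bounded and $\la e^{\Phi(0)}=(8(1+\al)^2+o(1))\de^{2+2\al}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a small $\e>0$. Since $\tilde\nu$ has full mass, there is $R$ with $\int_{|y|>R/2}\tilde\nu_k\le\e$ for large $k$. Then $|w|^2\nu\le C$ for $|w|\ge R\de$. Otherwise we rescale by the distance from $z_k$ to a bad point, which tends to zero by (H1), and Proposition \ref{cc} produces a unit mass in this region.

It follows that $|w||\nabla\Np\mu|\le C$ for $|w|\ge2R\de$. So $\Np\mu$ has bounded oscillation on the circles $|w|=r\ge 2R\de$. Its mean $\bar v(r)$ on these circles satisfies
$$r\bar v'(r)=-4\int_{|w|<r}\nu\le-4(1+\al)+8\e.$$
Integrating, we find
\begin{equation}\label{decay}
\tilde\nu_k(y)\le C|y|^{-4-2\al+8\e}\qquad\text{for }|y|\ge2R.
\end{equation}
Since $\nu\ge\la/C$ on $|z|=1/2$, this proves (a). Then (b) follows from (a) and \eqref{m0}.

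For (c), put $Y=w/\de$ and write
$$\Np\mu(z)=-4m_0\log|w|-4\int\log|1-y/Y|\,\tilde\nu_k(y)\,dy.$$
The integral is $O(|Y|^{-\theta})$: use (a) on $|y|\le|Y|/2$ and \eqref{decay} on the complement. Also $(m_0-1-\al)\log\de\to0$ by (b). This gives (c).

Finally, the first part of (d) follows from (S) and \eqref{decay}. For the second, compare (c) with (S) at a fixed large $|Y|$, and then let $|Y|\to\infty$.
\end{proof}

\section{Analysis of the moment identities}

Set $a=\partial\bar\partial\Phi(0)$ and $b=(\partial^2\Phi+(\partial\Phi)^2)(0)$. By (H2),
\begin{equation}\label{taylor}
\partial\Phi_k=P_1+P_2w+P_3\bar w+O(|w|^2)\quad\text{in }B,
\end{equation}
where the coefficients depend on $k$ and converge, with $P_3\to a$ and $P_2+P_1^2\to b$.

\begin{prop}\label{quant}
Let $\al=N\in\N$.
\begin{itemize}
\item[(i)] If $N\ge2$ and $a\ne0$, then {\rm(S)} holds with $\xi=0$.
\item[(ii)] If $N=1$, then $|b|\le|a|$. If $|b|<|a|$, then {\rm(S)} holds and $\bar b+a\nabla F(\xi)=0$.
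\end{itemize}
\end{prop}

\begin{proof}
In both cases of Lemma \ref{profile} we have $\tilde\nu_k\le C|y|^{2N}$ near $0$. Together with Lemma \ref{tail}(a), this gives
\begin{equation}\label{abs}
\int|z|^j\nu=O(\de^j)\qquad\text{for }-N\le j\le2.
\end{equation}
Take $X=z^{1-j}$ in \eqref{id}, with $1\le j\le N+1$. We obtain
\begin{equation}\label{rec}
(N+1-j)\,m_{-j}+\int z^{1-j}\partial\Phi_k\,\nu+\sum_{i=1}^{j-1}m_{-i}\,m_{i-j}=O(\la).
\end{equation}
The case $j=1$ yields
\begin{equation}\label{m-1}
m_{-1}=-\tfrac{N+1}{N}P_1+o(1).
\end{equation}

Let $N\ge2$. We claim that $m_{-j}=O(\de^{2-j})$ for $2\le j\le N$, which gains two powers of $\de$ over \eqref{abs}. Indeed, by \eqref{taylor} and \eqref{abs} the integral in \eqref{rec} equals $P_1m_{1-j}+O(\de^{2-j})$. By \eqref{m-1} and induction, $m_{1-j}$ and all the products in \eqref{rec} are $O(\de^{2-j})$. The claim follows.

For $j=N+1$ the first term of \eqref{rec} is absent. The products, as well as $m_{-N}$ and $m_{1-N}$, are $O(\de^{2-N})$. So is the contribution of the remainder in \eqref{taylor}. Only one term is left:
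$$P_3\int\bar z\,z^{-N}\nu=O(\de^{2-N}).$$
Multiplying by $\de^{N-1}$ and passing to the limit, we get
$$a\int\frac{|y|^2}{y^{N+1}}\,d\tilde\nu=0.$$
In case (NS) the integral is $(N+1)/\xi\ne0$. In case (S), the substitution $\zeta=y^{N+1}$ and Lemma \ref{aux}(a) show that it vanishes only if $\xi=0$. This proves (i).

Let $N=1$. For $j=2$, identity \eqref{rec} reads
$$P_1m_{-1}+P_2m_0+P_3\int\frac{\bar z}z\,\nu+m_{-1}^2=o(1).$$
By \eqref{m-1}, in the limit it becomes
$$b+\frac a2\int\frac{\bar y}{y}\,d\tilde\nu=0.$$
Since $\tilde\nu$ has mass $2$, we get $|b|\le|a|$, with equality in case (NS). In case (S), the substitution $\zeta=y^2$ turns the conjugate equation into $\bar b+a\nabla F(\xi)=0$.
\end{proof}

We now expand the mass. We continue to exclude the degenerate cases: we assume $|b|<|a|$ if $\al=1$, and $a\neq0$ if $\al\in\{2,3,\dots\}$. Thus (S) holds, with $\xi=0$ unless $\al=1$.

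\begin{prop}\label{mass}
{\rm(i)} If $\al>0$, then $m_0-1-\al=(a\Theta_\al+o(1))\de^2$, where
$$\Theta_1=\Theta(|b/a|),\qquad \Theta_\al=\int_0^\infty\frac{t^{1/(1+\al)}}{(1+t)^2}\,dt\quad\text{for }\al\ne1.$$

{\rm(ii)} If $\al=0$, then $\nabla\Phi_k(z_k)=O(\de)$ and $m_0-1=(2a+o(1))\de^2|\log\de|$.

{\rm(iii)} If $\al<0$, then for each fixed $r<1/2$,
$$\int_{B_r}\mu_k-8\pi(1+\al)=-\la\Big(\frac{\pi e^{\Phi(0)}}{1+\al}\,r^{-2-2\al}+O(r^{-2\al})+o(1)\Big),$$
where the constant in $O(r^{-2\al})$ is independent of $r$ and $k$.
\end{prop}

\begin{proof}
(i) By Lemma \ref{tail}(a), both $\la$ and $\int|z|^3\nu$ are $o(\de^2)$, and the second moments of $\tilde\nu_k$ converge. The choice $X=z^2$ in \eqref{id} gives
$$(2+\al-2m_0)m_1+P_1m_2=o(\de^2).$$
Hence $m_1=P_1m_2/\al+o(\de^2)$. Inserting this and \eqref{taylor} in \eqref{m0}, we find
$$m_0(m_0-1-\al)=\de^2\Big(\big(P_2+\tfrac1\al P_1^2\big)\int y^2\,d\tilde\nu+a\int|y|^2\,d\tilde\nu+o(1)\Big).$$
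If $\al\ne1$, then $\tilde\nu$ is radial and the two integrals are $0$ and $(1+\al)\Theta_\al$. If $\al=1$, they are $2\xi$ and $2F(\xi)$. We take real parts and apply Proposition \ref{quant}(ii) and Lemma \ref{aux}(b).

(ii) The choice $X=1$ gives $\int\partial\Phi_k\,\nu=O(\la)$, so $P_1=O(\de)$ by Lemma \ref{tail}(b). Thus $P_1m_1=O(\de^2)$. By Lemma \ref{tail}(c),(d),
$$\nu=\frac{\de^2}{\pi|w|^4}\Big(1+O(|w|)+O(\de/|w|)+o(1)\Big)\qquad\text{for }|w|\ge R\de.$$
Therefore
$$\int|w|^2\nu=(2+o(1))\de^2|\log\de|,\qquad m_2=o(\de^2|\log\de|),\qquad\int|w|^3\nu=O(\de^2).$$
The claim follows from \eqref{m0} and \eqref{taylor}.

(iii) We apply \eqref{id} on $B_r$ and denote the moments there by $m_j^r$. The restriction changes $\partial\Phi_k$ by $O_r(\la)$, which produces errors $o(\la)$. Here $\de^2=o(\la)$, so Lemma \ref{tail} gives
$$\int_{B_r}|z|^2\nu=O(\la r^{-2\al})+o(\la),\qquad 8\pi\nu=\la r^{-4-2\al}(e^\Phi+o(1))\ \text{ on }\partial B_r.$$
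Since $\int_{\partial B_r}ze^\Phi ds=O(r^3)$, the choice $X=z^2$ yields $m_1^r=O(\la r^{-2\al})+o(\la)$. Then $X=z$ yields
$$m_0^r(m_0^r-1-\al)=-\frac r2\int_{\partial B_r}\nu\,ds+O(\la r^{-2\al})+o(\la).$$
It remains to use $\int_{\partial B_r}e^\Phi ds=2\pi r(e^{\Phi(0)}+O(r^2))$.
\end{proof}

\section{The global problem}

Fix $s>1$ with $H\in L^s(M)$, and let $E=L^s(M)$. The maps
$$T_\la(\mu)=\la He^{G\mu},\qquad \mathcal M_\rho(\mu)=\rho\,\frac{He^{G\mu}}{\int He^{G\mu}}$$
are completely continuous on $E$. We write $i(T,U)$ for the fixed point index of $T$ in an open set $U$, which is defined when the fixed points in $U$ form a compact set \cite{GD}. By the commutativity of the index, $d(\rho)=i(\mathcal M_\rho,E)$. Jensen's inequality on a closed surface, or the positivity of $G$ on a domain, gives
\begin{equation}\label{jensen}
\int_MHe^{G\mu}\ge c_0>0\qquad\text{for all }\mu\ge0.
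\end{equation}

\begin{lemma}\label{dich}
Let $\mu_k=T_{\la_k}(\mu_k)$ have bounded mass. Along a subsequence, either $\mu_k$ converges in $E$, or $\la_k\to0$ and $\mu_k\wto\mu_\sigma$ for a configuration $\sigma$. In the latter case $G\mu_k\to G\mu_\sigma$ uniformly outside each neighborhood of $\sigma$.
\end{lemma}

\begin{proof}
By \eqref{jensen} we may assume that $\la_k$ converges. On a domain, $G\mu_k$ is bounded near $\partial M$ by the moving plane argument of \cite{MW}, which involves only a neighborhood of the boundary.

In a conformal disc the equation has the form \eqref{loc}, with $\Phi_k$ bounded in $C^1_{loc}$. Apply Proposition \ref{cc} to $\log\la_k+\Np\mu_k$. Since $\Np\mu_k$ is bounded in $L^1$, the first alternative occurs exactly when $\lim\la_k>0$. In that case $G\mu_k$ is bounded and $\mu_k$ has a convergent subsequence. Otherwise $\mu_k/H\to0$ uniformly away from a finite set $\sigma$, and the conclusion follows. If $\sigma$ is empty, then $\mu_k\to0$ in $E$.
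\end{proof}

The next lemma turns the computation of $d(\rho)$ into a count of the solutions of \eqref{gel} with small $\la$.

\begin{lemma}\label{count}
Assume that the fixed points of $\mathcal M_\rho$ form a compact set. Then, for all small $\la$, no fixed point of $T_\la$ has mass $\rho$, and
$$d(\rho)=i\Big(T_\la,\Big\{\int\mu<\rho\Big\}\Big).$$
\end{lemma}

\begin{proof}
By compactness, we may choose $\la$ smaller than $\rho/\int He^{G\mu}$ for every fixed point $\mu$ of $\mathcal M_\rho$. This gives the first assertion. Consider
$$\mu\longmapsto\min\Big\{t,\frac\rho{\int He^{G\mu}}\Big\}He^{G\mu},\qquad \la\le t\le2\rho/c_0.$$
A fixed point has mass at most $\rho$ and solves \eqref{gel} with a parameter at least $\la$. By Lemma \ref{dich} the fixed points form a compact set, so the index does not depend on $t$.

For $t=2\rho/c_0$ the map agrees with $\mathcal M_\rho$ near every nonnegative function, by \eqref{jensen}. For $t=\la$ its fixed points are exactly those of $T_\la$ with mass less than $\rho$, and near them it agrees with $T_\la$.
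\end{proof}

Given $\sigma$, choose disjoint closed conformal discs $D_q\simeq\overline B$ centered at its points and containing no other source. Let $\mu_q$ be the Euclidean density of $\mu\,dA$ on $D_q$, and define $\Phi_q[\mu]$ by
$$He^{G\mu}\,dA=|z|^{2\al_q}\exp\big(\Phi_q[\mu]+\Np\mu_q\big)\,dx\,dy\qquad\text{on }D_q.$$
Thus $\Phi_q[\mu]$ is the sum of a smooth function, the integral of $\mu_q$ against a smooth kernel, and the potential of the mass outside $D_q$. The definition also makes sense for point masses, and $\Phi_q[\mu_\sigma]=\Phi_q$.

We measure the distance from $\mu_\sigma$ by
$$|\mu|_\sigma=\max_{q\in\sigma}\Big\{\int_{M\setminus\bigcup D_{q'}}|\mu|,\ \ \Big|\int_B\mu_q-8\pi(1+\al_q)\Big|,\ \ \int_B|z||\mu_q|\Big\}.$$
This quantity is continuous on $E$. For nonnegative densities, it tends to zero if and only if $\mu\wto\mu_\sigma$.

\section{The local degree: a homotopy argument}

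We need the following property of the Leray--Schauder degree \cite{Ra,IV}. Let the circle act continuously by linear isometries on a Banach space. If $I-T$ is an equivariant compact vector field on a bounded invariant open set, with no zeros on the boundary, then its degree equals the degree of its restriction to the subspace of fixed vectors.

\begin{prop}\label{index}
Let $\sigma$ be admissible and satisfy {\rm(N1)} and {\rm(N3)}. There is $\eta_0>0$ such that, for each $\eta\in(0,\eta_0)$ and all sufficiently small $\la$, the map $T_\la$ has no fixed point with $\eta\le|\mu|_\sigma\le\eta_0$, and
$$i\big(T_\la,\{|\mu|_\sigma<\eta\}\big)=\iota(\sigma).$$
The statement is uniform when $h$ runs through a smooth family, with compact parameter interval, along which $\sigma$ keeps these properties.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_n$ be the regular points of $\sigma$, and let $A$ be the Hessian of $f_J$ there, in the coordinates of the discs. We add an unknown $c=(c_{x_1},\dots,c_{x_n})\in\R^{2n}$, and put $c_q=0$ at the sources. Set
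$$\beta(\mu)=\Big(\frac1{8\pi}\int_Bz\,\mu_{x_i}\Big)_{i=1}^n\in\R^{2n},\qquad \|(\mu,c)\|_\sigma=\max\{|\mu|_\sigma,|c|\}.$$
For $0\le t\le1$ let
$$\Phi^t_q[\mu](z)=\Phi_q[\mu](tz)-(1-t)\Phi_q[\mu](0)+(1-t^2)\,\partial\bar\partial\Phi_q(0)\,|z|^2.$$
Define $T^t(\mu,c)$ to be $t\la He^{G\mu}$ outside the discs, and to have Euclidean density
$$\la|z|^{2\al_q}\exp\big(\Phi_q^t[\mu]+c_q\cdot z+\Np\mu_q\big)$$
on $D_q$. We consider the compact vector fields
$$\mathcal F_{t,\tau}(\mu,c)=\big(\mu-T^t(\mu,c),\ \tau c-(1-\tau)A\beta(\mu)\big),$$
where $(t,\tau)$ moves along the segments from $(1,1)$ to $(1,0)$ and from $(1,0)$ to $(0,0)$. The second component of $\mathcal F_{1,1}$ is $c$, and $T^1(\mu,0)=T_\la(\mu)$. So the degree of $\mathcal F_{1,1}$ is the index to be computed.

\smallskip
\noindent\emph{Step 1. Bounds.} Let $(\mu,c)$ be a zero with $\|(\mu,c)\|_\sigma\le\eta_0$ and $\la\le1$. Then $\mu\ge0$, and its mass outside the discs $\{|z|<1/2\}$ is $O(\eta_0)$. By the Brezis--Merle inequality \cite{BM}, the exponential of the potential of this part is bounded in any prescribed $L^p$ if $\eta_0$ is small. H\"older's inequality and elliptic estimates then give $\mu\le C\la H$ outside the discs $\{|z|<3/4\}$. Consequently $\Phi_q^t[\mu]$ is bounded in $C^1(\overline B)\cap C^4(\overline B_{1/2})$.

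For fixed $\la$, the second alternative of Proposition \ref{cc} is impossible, because $\Np\mu_q$ is bounded below. Hence these zeros form a compact set, uniformly along the path.

\smallskip
\noindent\emph{Step 2. Isolation.} Let $(\mu_k,c_k)$ be zeros with $\la_k\to0$, $(t_k,\tau_k)\to(t,\tau)$ and $\|(\mu_k,c_k)\|_\sigma\to0$. We claim that, along a subsequence,
\begin{equation}\label{power}
\|(\mu_k,c_k)\|_\sigma=O(\la_k^\vartheta),\qquad\vartheta=\min_{q\in\sigma}\frac{\min\{1,1+\al_q\}}{2+2\al_q}.
\end{equation}
The argument of Step 1 now works outside every neighborhood of $\sigma$. So (H1) and (H2) hold in each disc, with limit $\Phi_q^t[\mu_\sigma]$. This function has the same coefficient $a$ as $\Phi_q$, while $b$ is multiplied by $t^2$. By (N1) and Proposition \ref{quant}, case (S) holds in every disc.

Let $z_k\in\R^{2n}$ collect the maximum points in the regular discs, and let $\sigma_k$ be $\sigma$ with its regular points moved to $z_k$. By Lemma \ref{tail}(b),(d), the following quantities are $O(\la_k^\vartheta)$: the mass outside the discs, the mass defect in each disc, and the first absolute moment in each disc about the point of $\sigma_k$. Hence
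$$\beta(\mu_k)=z_k+O(\la_k^\vartheta),\qquad\Phi_q[\mu_k]=\Phi_q[\mu_{\sigma_k}]+O(\la_k^\vartheta)\ \text{ in }C^1(\overline B_{1/2}).$$
It remains to estimate $z_k$ and $c_k$.

On the first segment $t_k=1$, and Proposition \ref{mass}(ii) gives
$$c_k=-\nabla f_J(z_k)+O(\la_k^\vartheta)=-Az_k+O(|z_k|^2+\la_k^\vartheta).$$
The equation $\tau_kc_k=(1-\tau_k)A\beta(\mu_k)$ becomes $Az_k=O(|z_k|^2+\la_k^\vartheta)$. By (N3), both $z_k$ and $c_k$ are $O(\la_k^\vartheta)$.

On the second segment $\beta(\mu_k)=0$, so $z_k=O(\la_k^\vartheta)$. Since $\nabla\Phi_{x_i}(0)=0$, Proposition \ref{mass}(ii) gives $c_k=O(\la_k^\vartheta)$. This proves \eqref{power}.

It follows that, if $\eta_0$ is small, then for every $\eta\in(0,\eta_0)$ there is no zero with $\eta\le\|(\mu,c)\|_\sigma\le\eta_0$ once $\la$ is small. Otherwise, for each $k$ there would be $\eta_k>0$ and zeros with $\eta_k\le\|(\mu,c)\|_\sigma\le1/k$ and arbitrarily small $\la$. Choosing $\la_k^\vartheta\le\eta_k/k$ would contradict \eqref{power}. Steps 1 and 2 are unchanged if $h$ varies along the sequence and converges, which gives the uniformity in the statement.

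\smallskip
\noindent\emph{Step 3. Reduction to radial functions.} By Steps 1 and 2, the fields $\mathcal F_{1,1}$ and $\mathcal F_{0,0}$ have the same degree on $\{\|(\mu,c)\|_\sigma<\eta\}$, intersected with a large ball. As ${\rm sgn}\det(-A)=(-1)^{\ind\sigma}$, this degree is $(-1)^{\ind\sigma}$ times that of
$$(\mu,c)\longmapsto\big(\mu-T^0(\mu,c),\ \beta(\mu)\big).$$
Here $\Phi_q^0[\mu]=\partial\bar\partial\Phi_q(0)|z|^2$, and $T^0$ vanishes outside the discs. So this field commutes with the simultaneous rotation of all the $\mu_q$ and all the $c_{x_i}$. The set $\{\|(\mu,c)\|_\sigma<\eta\}$ is invariant too, and the large ball can be taken for an invariant norm.

We may therefore restrict to $c=0$ and radial $\mu_q$. There the problem decouples. The degree is the product, over $q\in\sigma$, of the indices of maps
$$\mu\longmapsto\la|z|^{2\al}e^{a|z|^2+\Np\mu}$$
on radial functions in $B$ that are close to $8\pi(1+\al)\de_0$ in the sense of $|\cdot|_\sigma$.

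\smallskip
\noindent\emph{Step 4. Each radial index is $-1$.} For radial $\mu\ge0$ we have $0\le\Np\mu\le\frac1{2\pi}|\log|z||\int\mu$ in $B$. So, as $\la\to0$, the fixed points in question concentrate at the origin, with mass tending to $8\pi(1+\al)$ by Proposition \ref{cc}. This is uniform for bounded $a$, and for fixed $\la$ the fixed points are compact as in Step 1. Hence we may deform $a$ to $0$.

Then $v=\Np\mu$ is a radial solution of $-\Delta v=\la|z|^{2\al}e^v$ vanishing on $\partial B$. All such solutions are given by
$$v=2\log\frac{1+\varkappa}{1+\varkappa|z|^{2+2\al}},\qquad\la=\frac{8(1+\al)^2\varkappa}{(1+\varkappa)^2},\qquad\varkappa>0.$$
They form a compact set when $\la$ stays away from $0$, and there are none for $\la>2(1+\al)^2$. So the total index is $0$. For small $\la$ there are exactly two solutions. The small one has index $1$, since the map is a contraction near it. The concentrating one therefore has index $-1$.

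Altogether, the index is $(-1)^{\ind\sigma}(-1)^{|\sigma|}=\iota(\sigma)$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{blow}, \ref{sharp}}

\subsection{Proof of Theorem \ref{blow}}
Let $\mu_k\wto\mu_\sigma$. By Lemma \ref{dich}, (H1) and (H2) hold in each disc $D_q$, with limit $\Phi_q$. Propositions \ref{quant}(ii) and \ref{mass}(ii) show that $\sigma$ is admissible. Under (N1), every subsequence has a further one in case (S) at each point. So the blow-up is simple, by Lemma \ref{tail}(d).

The same lemma gives, in $D_q$,
$$\partial\bar\partial\Phi_q(0)\,\de^2=(a_q+o(1))\Big(\frac{\la_k}{8(1+\al_q)^2}\Big)^{\frac1{1+\al_q}}.$$
The mass outside the discs is $O(\la_k)$. We now add up the expansions of Proposition \ref{mass}. If $\bar\al\ge0$, the points of order $\bar\al$ dominate and \eqref{rate} follows.

If $\bar\al<0$, we use discs of radius $r$. The mass outside them is $\la_k(\int\omega_\sigma+o(1))$, where the integral is over their complement. We let $k\to\infty$ and then $r\to0$, and obtain \eqref{rate} with $\kappa=1$. This proves (i).

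Part (ii) follows from Proposition \ref{index}, since $\iota(\sigma)\ne0$.\qed

\subsection{Proof of Theorem \ref{main}}
Suppose that the solutions with parameter $\rho$ are unbounded. By Lemma \ref{dich}, a sequence of them converges to some $\mu_\sigma$ of level $\rho$, and $\sigma$ is admissible. The left hand side of \eqref{rate} is zero along this sequence, which contradicts (N2). So the solutions are bounded and $d(\rho)$ is defined.

Assume now (N3) as well. Let $\mathcal L$ be the set of weak limits of fixed points of $T_\la$ with $\la\to0$ and mass tending to $\rho$. It is weakly compact. By Lemma \ref{dich} and Theorem \ref{blow}, it consists exactly of the measures $\mu_\sigma$ with $\sigma$ admissible of level $\rho$. By Proposition \ref{index}, each of its points is isolated. Hence there are finitely many such configurations.

Choose $0<\rho^-<\rho<\rho^+$ so that $\rho$ is the only resonant value in $[\rho^-,\rho^+]$, and take $\eta$ small. For small $\la$, every fixed point of $T_\la$ with mass in $[\rho^-,\rho^+]$ lies in exactly one of the sets $\{|\mu|_\sigma<\eta\}$. By Proposition \ref{index} and \eqref{rate}, all the fixed points in such a set have mass in $(\rho^-,\rho)$ if $\ell(\sigma)<0$, and in $(\rho,\rho^+)$ if $\ell(\sigma)>0$. Lemma \ref{count}, the additivity of the index and Proposition \ref{index} give
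$$d(\rho)-d(\rho^-)=i\Big(T_\la,\Big\{\rho^-<\int\mu<\rho\Big\}\Big)=\sum_{\ell(\sigma)<0}\iota(\sigma).$$
In the same way, $d(\rho^+)-d(\rho)=\sum_{\ell(\sigma)>0}\iota(\sigma)$. This is \eqref{formula}. The last assertion is Lemma \ref{generic}.\qed

\smallskip
Corollary \ref{curv} follows at once. Indeed $d(\rho)\ne0$ gives a solution $u$, and multiplying the background metric by $\mu/(2K)$ produces the required metric.

\subsection{Proof of Theorem \ref{sharp}}
We choose $\psi\in C^\infty(\overline M)$, vanishing to first order on $\sigma$, so that $\ell(\sigma)$ has the sign of $t$ for the potential $he^{t\psi}$ and small $t$.

If $\bar\al<0$, take a nonzero $\psi\ge0$ supported away from $\sigma$. Otherwise, take $\psi$ supported near one point $q$ of order $\bar\al$. If $\bar\al\ne1$, let $\psi=|z|^2$ near $q$. If $\bar\al=1$, let $\psi={\rm sgn}(a_q)\,(a_q|z|^2+\re(b_qz^2))$ near $q$; this changes $a_q$ and $b_q$ by the same factor.

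For $|t|\le\e$, with $\e$ small, $\sigma$ remains admissible and satisfies (N1) and (N3). By Proposition \ref{index} and the Leray--Schauder continuation principle, for each small $\la$ there is a connected set of solutions $(t,\mu)$ of \eqref{gel}, with $|\mu|_\sigma<\eta$, that joins $t=-\e$ to $t=\e$. By \eqref{rate}, the mass is below $\rho(\sigma)$ at the first end and above it at the second. So some solution in this set has mass exactly $\rho(\sigma)$. Letting $\e$ and $\eta$ tend to zero concludes the proof.\qed

\appendix
\section{}

Let $\langle\cdot\rangle_\xi$ denote the average for the probability density $\pi^{-1}(1+|\zeta-\xi|^2)^{-2}$ on $\C$. Up to a constant factor, the gradient of the function $F$ in \eqref{F} is the vector field $\mathcal F$ studied in \cite{DWZ2}.

\begin{lemma}\label{aux}
{\rm(a)} If $0<\gamma\le1$ and $\xi\ne0$, then $\langle|\zeta|^\gamma/\zeta\rangle_\xi\ne0$.

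{\rm(b)} $F$ is radial, convex and $C^1$, with $\nabla F(\xi)=\langle\zeta/|\zeta|\rangle_\xi$. The function $\Theta$ is continuous and positive on $[0,1)$. If $a\in\R$, $|b|<|a|$ and $\bar b+a\nabla F(\xi)=0$, then
$$aF(\xi)+\re(b\xi)=a\,\Theta(|b/a|).$$
\end{lemma}

\begin{proof}
(a) After a rotation, $\xi>0$. The real part of the average is $\langle|\zeta|^{\gamma-2}\re\zeta\rangle_\xi$. It is positive, because the density at a point with $\re\zeta>0$ is larger than at its mirror image $-\bar\zeta$.

(b) The first assertions follow from $F(\xi)=\langle|\zeta+\xi|\rangle_0$. Jensen's inequality gives $F(\xi)>|\xi|$. So the minimum in \eqref{F} is attained, locally uniformly in $\tau<1$, and it is positive and continuous. Finally, $\xi$ is a critical point of the convex function $F+\re(b\,\cdot)/a$, hence a minimum point. Since $F$ is radial, the minimum value is $\Theta(|b/a|)$.
\end{proof}

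\begin{lemma}\label{generic}
For $\log h$ in a residual subset of $C^\infty(\overline M)$, every admissible configuration satisfies {\rm(N1)--(N3)}.
\end{lemma}

\begin{proof}
Fix $J\subset S$, $n\ge0$ and a compact set $Q$ of $n$-tuples of distinct points of $M\setminus S$. Let $\mathcal O$ be the set of potentials for which every critical point of $f_J$ in $Q$ is nondegenerate, and either is not admissible or satisfies (N1) and (N2). This set is open. Since countably many choices of $(J,n,Q)$ cover all configurations, it suffices to show that $\mathcal O$ is dense.

The differentials of $\log h$ at distinct points can be varied independently. By Sard's theorem, a small perturbation makes the critical points in $Q$ nondegenerate, hence finite in number.

Let $\sigma$ be one of the corresponding configurations. Multiplying $h$ by $e^\psi$, with $\psi$ vanishing to first order on $\sigma$, keeps $\sigma$ critical and changes the numbers $a_q$ and $b_q$ arbitrarily. So a small perturbation gives $a_q\ne0$ and $|a_q|\ne|b_q|$ at the quantized points. If $\sigma$ is then admissible, the perturbation used in the proof of Theorem \ref{sharp} makes $\ell(\sigma)\ne0$. These conditions are open, so the finitely many critical points can be treated in turn.
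\end{proof}

\end{document}
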